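\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\sing}{sing}

\title{Holomorphic foliations transverse to a sphere are one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study holomorphic foliations transverse to the boundary of a relatively compact domain $D$ in a Stein manifold of dimension $n\geq 3$. We prove that in codimension one such a foliation has no singular point in $D$. The reason is that transversality makes the relative cohomology finite dimensional, whereas the vanishing cycles of a singular point carry infinitely many independent periods. It follows that no codimension one holomorphic foliation is transverse to a sphere in $\C^n$, $n\geq3$, which answers a question of Ito and Sc\'ardua. When the dimension and the codimension are both at least two, we show that not even a holomorphic distribution can be transverse to a sphere. Thus only foliations by curves occur. The sphere may be any smooth real hypersurface which is a rational homology sphere, and no convexity is assumed.
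\end{abstract}

\maketitle

\section{Introduction and main results}

A holomorphic vector field with a singularity in the Poincar\'e domain is transverse to small spheres, in suitable coordinates. Douady and Ito proved a converse: a vector field transverse to the boundary of a ball has a unique singular point in the ball, and every leaf crossing the sphere tends to it (\cite{Ito}). Ito and Sc\'ardua then asked whether a holomorphic foliation of codimension one can be transverse to the sphere $S^{2n-1}\subset\C^n$ when $n\geq3$ (\cite{IS1,IS2}). They showed that $n$ would have to be even, with exactly one singular point in the ball (\cite{IS2}). They also excluded such foliations under additional hypotheses, for instance when the distance to the centre is a Morse function on the leaves (\cite{IS1,IS3}; see \cite{LS} for this Morse theory in any codimension). To our knowledge the question has remained open for every even $n\geq4$. We answer it here, together with its analogue in every codimension.

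\subsection{Main results}

A holomorphic \emph{distribution} $T$ of dimension $k$ on a complex $n$-manifold, $1\leq k\leq n-1$, is given locally, up to a unit, by a pointwise decomposable holomorphic $k$-vector field whose zero set $\sing(T)$ has codimension $\geq2$. Off $\sing(T)$ it defines a subbundle of the tangent bundle, also denoted by $T$. It is a \emph{foliation} if this subbundle is involutive. A codimension one foliation $\F$ is thus given locally by a holomorphic one-form $\omega$ with $\omega\wedge d\omega=0$ and with zero set $\sing(\F)$.

Throughout the paper $X$ is a Stein manifold of dimension $n$, and $D\subset X$ is a relatively compact domain with $C^\infty$ boundary $M$. We do not assume that $D$ is pseudoconvex.

\begin{Definition}
A distribution $T$ is \emph{transverse to $M$} if it is defined in a neighborhood of $\overline D$, has no singular point on $M$, and satisfies $T_x+T_xM=T_xX$ for all $x\in M$.
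\end{Definition}

In this case $\sing(T)\cap D$ is a compact analytic subset of $X$, hence finite. Also, a partition of unity gives a smooth real vector field $\nu$ near $M$ which is tangent to $T$ and points strictly out of $D$.

The following is proved in \S~\ref{section:cycles}:

\begin{Theorem}\label{Theorem:1}
Let $n\geq3$. A codimension one holomorphic foliation transverse to $M$ has no singular point in $D$.
\end{Theorem}

This has a topological consequence (see \S~\ref{section:examples}):

\begin{Theorem}\label{Theorem:2}
Let $n\geq3$. If $H^2(D,\mathbb Q)=0$ and $\chi(D)\neq0$, then no codimension one holomorphic foliation is transverse to $M$.
\end{Theorem}

Integrability is essential in both statements. In higher codimension it can be dropped (see \S~\ref{section:higher}):

\begin{Theorem}\label{Theorem:3}
Let $X=\C^n$ and let $M$ be a rational homology sphere. If $2\leq k\leq n-2$, then no holomorphic distribution of dimension $k$ is transverse to $M$.
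\end{Theorem}

Together these results give the complete answer:

\begin{Theorem}\label{Theorem:4}
Let $D\subset\C^n$ be a bounded domain whose smooth boundary $M$ is a rational homology sphere. Every holomorphic foliation transverse to $M$ has dimension one.
\end{Theorem}

\begin{Remark}\label{Remark:extension}
For a round sphere it suffices to have the foliation, or the distribution, in a neighborhood of the sphere. The ratios of its Pl\"ucker coordinates extend meromorphically to the ball by Levi's theorem. Decomposability and integrability persist by the identity principle.
\end{Remark}

The proof of Theorem~\ref{Theorem:1} starts from the idea used by Cerveau and Sc\'ardua in \cite[\S\S~2 and 5]{CS}: for a singular fibration $df=0$, the relative cohomology is read off from the periods over cycles in the fibers, so it is governed by the topology of the Milnor fiber. They work in degree one, where the L\^e--Saito theorem makes all periods vanish, and they conclude with a theorem of Malgrange. We use Malgrange's theorem to produce the fibration, and we work in the top degree, where the Milnor fiber always has homology. The resulting periods contradict a finiteness property imposed by transversality. Theorem~\ref{Theorem:3} has a separate proof, based on polar varieties.

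\section{Singular points and their vanishing cycles}
\label{section:cycles}

We use two classical results.

\begin{Theorem}[Malgrange, \cite{Mal}]\label{Theorem:Malgrange}
Let $\omega$ be a germ of integrable holomorphic one-form at $0\in\C^n$ whose zero set has codimension $\geq3$. Then $\omega=g\,df$ for some holomorphic germs $f,g$ with $g(0)\neq0$.
\end{Theorem}

\begin{Theorem}[Milnor, {\cite[Theorems 5.11, 6.5 and 7.2]{Mil}}]\label{Theorem:Milnor}
Let $f\colon(\C^n,0)\to(\C,0)$, $n\geq2$, have an isolated critical point at $0$, and let $B$ be a small enough open ball centered at $0$. For all small $c\neq0$ the fiber $B\cap f^{-1}(c)$ is smooth and has the homotopy type of a bouquet of $\mu\geq1$ spheres of dimension $n-1$.
\end{Theorem}

Let $\F$ be a codimension one foliation transverse to $M$, given locally by $\omega$. Near $\overline D$ we define coherent sheaves
\[
\K^j=\{\alpha\in\Omega^j_X:\ \omega\wedge\alpha=0\}.
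\]
They do not depend on the choice of $\omega$, and $\K^n=\Omega^n_X$. At a regular point there are coordinates in which $\F$ is $dz_1=0$, and there $\K^j=dz_1\wedge\Omega^{j-1}_X$. Hence $d\K^j\subset\K^{j+1}$ at regular points, and by continuity everywhere. We shall need the following finiteness lemma:

\begin{Lemma}\label{Lemma:finite}
Let $B\subset D$ be a Stein open set. The subspace
\[
\{\alpha\in\Omega^n(X):\ \alpha|_B\in d\,\K^{n-1}(B)\}
\]
has finite codimension in $\Omega^n(X)$.
\end{Lemma}

We postpone its proof to \S~\ref{section:relative}.

\begin{proof}[Proof of Theorem~\ref{Theorem:1}]
Suppose that $p\in D$ is a singular point. It is isolated and $n\geq3$. By Theorem~\ref{Theorem:Malgrange}, $\F$ is defined near $p$ by $df$, where $f(p)=0$ and $f$ has an isolated critical point at $p$.

Since $X$ is Stein, there are $z_1,\dots,z_n\in\OO(X)$ which form a coordinate system centered at $p$. Let $B\subset D$ be a small ball in this chart to which Theorem~\ref{Theorem:Milnor} applies.

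The restrictions of the elements of $\Omega^n(X)$ are dense in $\Omega^n(B)$. Indeed, let $B'\subset B$ be a closed concentric ball, of radius $r$. Its $\OO(X)$-convex hull lies in $\{|z|\leq r\}$, so it meets $B$ exactly in $B'$. Thus $B'$ is open and closed in its hull. Extend a given element of $\Omega^n(B)$ by zero near the rest of the hull, and apply the Oka--Weil theorem for sections of a line bundle (\cite[\S~5.6]{Ho}).

For small $c\neq0$ put $L_c=B\cap f^{-1}(c)$. A form $\alpha\in\K^j(B)$ can be written as $df\wedge\eta$ near each point of $L_c$. The restriction of $\eta$ to $L_c$ does not depend on the choice of $\eta$. We obtain a form $\alpha/df\in\Omega^{j-1}(L_c)$, and
\begin{equation}\label{eq:residue}
(d\alpha)/df=-\,d(\alpha/df).
\end{equation}
By Theorem~\ref{Theorem:Milnor} we can choose a cycle $\gamma_c$ with nonzero class in $H_{n-1}(L_c,\C)$. Consider the continuous linear form
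\[
\Pi_c\colon\Omega^n(B)\to\C,\qquad \Pi_c(\alpha)=\int_{\gamma_c}\frac{\alpha}{df}.
\]
By \eqref{eq:residue} and Stokes' theorem, $\Pi_c$ vanishes on $d\,\K^{n-1}(B)$.

\begin{Claim}
The linear forms $\Pi_c$, for small $c\neq0$, are linearly independent.
\end{Claim}

\begin{proof}
The manifold $L_c$ is Stein, so its complex cohomology is computed by holomorphic forms. Hence some $\theta\in\Omega^{n-1}(L_c)$ has a nonzero integral over $\gamma_c$. Put $dz=dz_1\wedge\dots\wedge dz_n$. The form $dz/df$ has no zero on $L_c$, so $\theta=h\,dz/df$ with $h\in\OO(L_c)$. By Cartan's Theorem B, $h$ extends to $B$. Thus $\Pi_c(h\,dz)\neq0$, and $\Pi_c\neq0$.

Moreover $\Pi_c(f\alpha)=c\,\Pi_c(\alpha)$. So the $\Pi_c$ are eigenvectors, with distinct eigenvalues, of the transpose of multiplication by $f$.
\end{proof}

By density, the $\Pi_c$ remain linearly independent on $\Omega^n(X)$. There are infinitely many of them, and they all vanish on the subspace of Lemma~\ref{Lemma:finite}. This contradicts that lemma.
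\end{proof}

\begin{Remark}
The quotient $\Omega^n_{X,p}/d\K^{n-1}_p$ is the Brieskorn module of $f$, and the $\Pi_c$ are its usual periods (\cite{Br}). The hypothesis $n\geq3$ was needed only to apply Theorem~\ref{Theorem:Malgrange}.
\end{Remark}

\section{Role of the hypotheses, proof of Theorem~\ref{Theorem:2}}
\label{section:examples}

We first check that the hypotheses of Theorems~\ref{Theorem:1} and~\ref{Theorem:2} are needed.

\begin{Example}[cf.\ \cite{IS2}]\label{Example:contact}
On $\C^{2m}$ consider
\[
\omega=\sum_{j=1}^m(z_{2j-1}\,dz_{2j}-z_{2j}\,dz_{2j-1}).
\]
This form vanishes only at the origin, and its kernel contains the radial vector field. It is therefore transverse to the unit sphere. It is integrable exactly when $m=1$. So both theorems fail for $n=2$, and they fail for non-integrable distributions in every even dimension $n\geq4$.
\end{Example}

\begin{Example}
Blow up the base locus of a Lefschetz pencil of quadrics in $\PP^n$. This gives a map to $\PP^1$ with a nonempty finite set of critical points, and with sections avoiding that set. The complement of a thin tubular neighborhood of a section contains the critical points, and its boundary is transverse to the fibers. So Theorem~\ref{Theorem:1} fails in general if $X$ is not Stein.
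\end{Example}

\begin{Example}
Let $n\geq3$, let $X=SL_2(\C)\times(\C^*)^{n-3}$, and let $G=SU(2)\times(S^1)^{n-3}$. The function
\[
\rho(A,t)=\operatorname{tr}(A^*A)-2+\sum_j\big(|t_j|^2+|t_j|^{-2}-2\big)
\]
is a nonnegative strictly plurisubharmonic exhaustion of $X$. It is invariant under left translation by $G$ and vanishes exactly on $G$. Let $D=\{\rho<\varepsilon\}$ for a small regular value $\varepsilon>0$, and let $\pi(A,t)=A\cdot[1:0]\in\PP^1$. The group $G$ preserves $M$ and acts transitively on $\PP^1$. Hence $\pi|_M$ is a submersion, which means that the fibers of $\pi$ are transverse to $M$.

The manifold $G$ has a real analytic totally real embedding in $\C^n$, because $S^3$ has one in $\C^3$ (\cite{AR}). Its complexification embeds a neighborhood of $\overline D$ in $\C^n$ when $\varepsilon$ is small. Thus every $\C^n$, $n\geq3$, contains a strictly pseudoconvex domain with a transverse codimension one foliation. For $n=3$ this domain retracts onto $S^3$, so $H^2(D,\mathbb Q)=0$ and $\chi(D)=0$.
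\end{Example}

\begin{Example}
Let $X=\{Y\in\mathfrak{sl}_2(\C):Y^2=I\}\times\C^{n-2}$, and let $\pi\colon X\to\PP^1$ assign to $(Y,t)$ the line $\ker(Y-I)$. Take $D=\{\operatorname{tr}(Y^*Y)+|t|^2<R\}$ with $R$ large. Conjugation by $SU(2)$ shows as before that the fibers of $\pi$ are transverse to $M$. Here $D$ has the homotopy type of $S^2$, so $\chi(D)=2$. The hypothesis on $H^2$ in Theorem~\ref{Theorem:2} cannot be omitted.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{Theorem:2}]
Suppose that $\F$ is transverse to $M$. By Theorem~\ref{Theorem:1} its tangent distribution $T$ is a vector bundle on all of $\overline D$. Choose a smooth splitting $TX=T\oplus N$ over $\overline D$, where $N$ is a complex line bundle.

The outward field $\nu$ is a section of $T|_M$ without zeros. It defines relative Euler classes $e(T,\nu)\in H^{2n-2}(\overline D,M)$ and $e(TX,\nu)\in H^{2n}(\overline D,M)$. The Poincar\'e--Hopf theorem and the product formula give
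\[
\chi(D)=\big\langle e(TX,\nu),[\overline D,M]\big\rangle
=\big\langle e(T,\nu)\smile e(N),[\overline D,M]\big\rangle .
\]
The class $e(N)$ vanishes in $H^2(\overline D,\mathbb Q)=0$. Hence $\chi(D)=0$, contrary to the hypothesis.
\end{proof}

\section{The case of higher codimension}
\label{section:higher}

In this section $X=\C^n$ and $M$ is a rational homology sphere. By Alexander duality $\overline D$ has the rational homology of a point. In particular $\chi(D)=1$.

Let $T$ be a distribution of dimension $k$ and codimension $q=n-k$, transverse to $M$. We do not assume that it is integrable. Choose a neighborhood $U$ of $\overline D$ in which the singular set of $T$ is a finite set $S\subset D$. Over $U\setminus S$ we have the bundles $T\subset\C^n$ and $N=\C^n/T$.

Write $\PP$ for the space of lines in $\C^n$ and $\check\PP$ for the dual projective space. We use the same letter for a nonzero vector, or linear form, and for its class. Consider the bundles of lines
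\begin{align*}
\PP(T)&=\{(x,w)\in(U\setminus S)\times\PP:\ w\in T_x\},\\
\PP(N^*)&=\{(x,\ell)\in(U\setminus S)\times\check\PP:\ \ell|_{T_x}=0\}.
\end{align*}
Their dimensions are $n+k-1$ and $n+q-1$, both larger than $n-1$. By the Remmert--Stein theorem their closures $\mathcal P\subset U\times\PP$ and $\mathcal Q\subset U\times\check\PP$ are analytic sets of the same pure dimensions.

Let $P_w\subset U$ be the fiber of $\mathcal P$ over $w$, and let $Q_\ell\subset U$ be the fiber of $\mathcal Q$ over $\ell$. These are polar varieties of $T$. Off $S$, the set $P_w$ is the zero set of the section of $N$ induced by $w$, and $Q_\ell$ is the zero set of the section $\ell|_T$ of $T^*$. Every component of $P_w$ has dimension $\geq k$, and every component of $Q_\ell$ has dimension $\geq q$. Clearly
\begin{equation}\label{eq:disjoint}
\ell(w)\neq0\quad\Longrightarrow\quad P_w\cap Q_\ell\subset S .
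\end{equation}

We call $w$ \emph{general} if:
\begin{itemize}
\item[(G.1)] $w$ is a regular value of $\PP(T)\to\PP$ and of $\PP(T)|_M\to\PP$;
\item[(G.2)] for $p\in S$, we have $p\in P_w$ only if $\{p\}\times\PP\subset\mathcal P$.
\end{itemize}
General $\ell\in\check\PP$ are defined in the same way. Condition (G.2) excludes finitely many proper analytic subsets, so by Sard's theorem almost all $w$ and $\ell$ are general. For these, the two sections above are transverse to the zero section, both on $U\setminus S$ and on $M$. So $P_w$ and $Q_\ell$ have pure dimensions $k$ and $q$ if nonempty, and they are transverse to $M$.

\begin{Lemma}\label{Lemma:linking}
There is a point $p\in S$ with the following property. For all general $w$ and $\ell$ with $\ell(w)\neq0$, we have $P_w\cap Q_\ell=\{p\}$, and $P_w$, $Q_\ell$ are smooth and transverse at $p$.
\end{Lemma}

\begin{proof}
Fix such $w$ and $\ell$, and put $a=P_w\cap M$, $b=Q_\ell\cap M$. These are disjoint closed oriented submanifolds of $M$, of dimensions $2k-1$ and $2q-1$. We compute their linking number up to sign.

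Use the Hermitian metric to split $\C^n=T\oplus T^\perp$ over $M$, and write $v=v^T+v^\perp$ accordingly. Let $u$ be the vector with $\ell=\langle\cdot,u\rangle$. Then $a$ is the zero set of $w^\perp$, and $b$ is the zero set of $u^T$. The map $u^T+w^\perp\colon M\to\C^n$ has no zero, and this holds for every $u$ with $\langle w,u\rangle\neq0$. The set of such $u$ is connected and contains $w$. For $u=w$ the map is constant. Therefore $u^T+w^\perp\colon M\to\C^n\setminus\{0\}$ has degree $0$.

On the other hand $\nu+s\,w^\perp$ has no zero for $s\in[0,1]$, because $\nu$ is a section of $T$ without zeros. So $\nu+w^\perp$ has the same degree as the outward field $\nu$, namely $\chi(D)=1$.

Choose a generic homotopy $\sigma_t$ of sections of $T|_M$ from $u^T$ to $\nu$. Its zero set $\Gamma\subset M\times[0,1]$ is a compact oriented manifold of dimension $2q$, with boundary $b\times\{0\}$, and it is transverse to $a\times[0,1]$. The zeros of $\sigma_t+w^\perp$ are the points of $\Gamma\cap(a\times[0,1])$. Their algebraic number is, up to sign, the difference of the two degrees. Projecting $\Gamma$ to $M$ and adjusting its orientation, we get a chain $\Gamma'$ in $M$ with
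\[
\partial\Gamma'=b,\qquad \Gamma'\cdot a=\pm1 .
\]

The $2q$-cycle $(Q_\ell\cap\overline D)-\Gamma'$ is rationally homologous to zero in $\overline D$. Its intersection number with $P_w$ in $U$ is therefore zero. Writing $I_x$ for the local intersection multiplicity, we obtain
\[
\sum_{x\in P_w\cap Q_\ell}I_x(P_w,Q_\ell)=\pm1 .
\]
Each term is a positive integer. So there is exactly one intersection point $p$, and it has multiplicity one. Two analytic sets of complementary dimensions which meet with multiplicity one are smooth and transverse at that point (\cite[\S~12]{Ch}). Finally, by \eqref{eq:disjoint} and (G.2), the point $p$ does not depend on the general pair $(w,\ell)$.
\end{proof}

By (G.2), the set $Z=\{p\}\times\PP$ is contained in $\mathcal P$. We now pass from general $w$ to all $w$.

\begin{Lemma}\label{Lemma:smooth}
Along $Z$, the space $\mathcal P$ is smooth and the projection $\mathcal P\to\PP$ is a submersion. Moreover, if $\ell$ is general, then $T_pP_w\oplus T_pQ_\ell=\C^n$ for every $w$ with $\ell(w)\neq0$.
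\end{Lemma}

\begin{proof}
Fix a general $\ell$. By Lemma~\ref{Lemma:linking} there are a neighborhood $V$ of $p$ with $V\cap S=\{p\}$ and a submersion $g\colon V\to\C^k$ with $g^{-1}(0)=Q_\ell\cap V$. Consider
\[
\Phi\colon\mathcal P\cap(V\times\PP)\to\C^k\times\PP,\qquad\Phi(x,w)=(g(x),w).
\]
The source and the target have the same pure dimension. If $\ell(w)\neq0$, then $\Phi^{-1}(0,w)=\{(p,w)\}$ by \eqref{eq:disjoint}. So $\Phi$ is a finite branched covering from a neighborhood of $(p,w)$ onto a neighborhood of $(0,w)$. Let $m(w)$ be its degree. For $w'$ near $w$ the fiber over $(0,w')$ is again a single point, so $m(w')=m(w)$. Thus $m$ is constant on the connected set $\{\ell\neq0\}$.

Take $w$ general. By Lemma~\ref{Lemma:linking}, $g|_{P_w}$ is a local biholomorphism at $p$. Hence for small $c\neq0$ in $\C^k$ the point $(c,w)$ has exactly one preimage near $(p,w)$. By (G.1), $\Phi$ is a local biholomorphism at that preimage. Therefore $m=1$.

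A branched covering of degree one of a manifold is a biholomorphism, by Riemann's extension theorem. So $\Phi$ is a local biholomorphism at $(p,w)$ for every $w$ with $\ell(w)\neq0$. This proves all the assertions at these points. As $\ell$ runs over the general linear forms, the sets $\{\ell\neq0\}$ cover $\PP$.
\end{proof}

By Lemma~\ref{Lemma:smooth} the spaces $E_w=T_pP_w$ form a holomorphic subbundle $E$ of rank $k$ of the trivial bundle $\PP\times\C^n$. Since $Z$ is a section of $\mathcal P\to\PP$, the bundle $E$ is the normal bundle of $Z\simeq\PP$ in $\mathcal P$.

\begin{Claim}\label{Claim:det}
If $k\geq2$, then $\det E^*\simeq\OO_\PP(q)$.
\end{Claim}

\begin{proof}
Let $V$ be a small neighborhood of $p$, and put $\mathcal P_V=\mathcal P\cap(V\times\PP)$. This is a manifold, and $\mathcal P_V\setminus Z=\PP(T)|_{V\setminus\{p\}}$. The tautological bundle of $\PP(T)$ is the pull-back of $\OO_\PP(-1)$. By the relative Euler sequence, the canonical bundle of $\PP(T)$ is $\OO(-k)\otimes\det T^*$.

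A $k$-vector field defining $T$ near $p$ trivializes $\det T$ on $V\setminus\{p\}$. Hence the canonical bundle of $\mathcal P_V$ is isomorphic to $\OO(-k)$ off $Z$. Since $Z$ has codimension $k\geq2$, this isomorphism extends across $Z$. The adjunction formula now reads $\OO_\PP(-n)\simeq\OO_\PP(-k)\otimes\det E$.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{Theorem:3}]
Let $T$ be transverse to $M$, with $k\geq2$. We show that $q=1$. By Claim~\ref{Claim:det}, restricting constant $k$-forms to $E$ defines a linear map
\[
\textstyle\bigwedge^k(\C^n)^*\longrightarrow H^0(\PP,\det E^*)\simeq H^0(\PP,\OO(q)).
\]
Let $\ell$ be general, and take a decomposable $k$-form with kernel $T_pQ_\ell$. By Lemma~\ref{Lemma:smooth} its image is a homogeneous polynomial of degree $q$ with no zero outside the hyperplane $\ell=0$. It is therefore a nonzero multiple of $\ell^q$.

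The general $\ell$ are dense, so their $q$-th powers span $H^0(\PP,\OO(q))$. Thus the map is surjective, and
\[
\binom nq=\binom nk\geq\binom{n+q-1}{q}.
\]
This forces $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:4}]
Let $k\geq2$ be the dimension of a foliation transverse to $M$, so that $n\geq3$. Theorem~\ref{Theorem:3} excludes $k\leq n-2$. Since $H^2(D,\mathbb Q)=0$ and $\chi(D)=1$, Theorem~\ref{Theorem:2} excludes $k=n-1$.
\end{proof}

For the round sphere we can also list the dimensions of all transverse distributions.

\begin{Proposition}
Let $1\leq k\leq n-1$. There is a holomorphic distribution of dimension $k$ transverse to the unit sphere of $\C^n$ if and only if $k=1$, or $k=n-1$ and $n$ is even.
\end{Proposition}

\begin{proof}
The radial vector field and Example~\ref{Example:contact} give existence. By Theorem~\ref{Theorem:3} it remains to see that $k=n-1$ forces $n$ to be even. This is due to Ito and Sc\'ardua (\cite{IS2}), and we recall why it holds. Near the closed ball the distribution is given by a single form $\sum a_j\,dz_j$. Transversality says that $a(z)$ and $\bar z$ are linearly independent at each point of the sphere. So the map $a\colon S^{2n-1}\to\C^n\setminus\{0\}$ is homotopic to $z\mapsto\bar z$, and has degree $(-1)^n$. This degree is nonnegative because $a$ is holomorphic in the ball.
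\end{proof}

\section{Finiteness of the relative cohomology}
\label{section:relative}

It remains to prove Lemma~\ref{Lemma:finite}. We return to a Stein manifold $X$ and a codimension one foliation $\F$ transverse to $M$. We write $\HH^j(\,\cdot\,,\K^\bullet)$ for the hypercohomology of the complex $(\K^\bullet,d)$ of \S~\ref{section:cycles}.

The finiteness we need is of a known kind. Compare \cite{DK,GM} for transversely holomorphic foliations of compact manifolds, and the finiteness theorem for elliptic pairs of Schapira and Schneiders (\cite{SS}). We give a direct proof by the method of Cartan and Serre.

For small $\varepsilon>0$, the flow of $\nu$ identifies $M\times(-\varepsilon,\varepsilon)$ with a neighborhood $C$ of $M$ which contains no singular point. Each segment $\{x\}\times(-\varepsilon,\varepsilon)$ lies in a leaf, and $C^-:=C\cap D=M\times(-\varepsilon,0)$. Put $D_1=D\cup C$. This is a neighborhood of $\overline D$.

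\begin{Lemma}\label{Lemma:collar}
The restriction map $\HH^n(D_1,\K^\bullet)\to\HH^n(D,\K^\bullet)$ is surjective.
\end{Lemma}

\begin{proof}
In a chart where $\F$ is $dz_1=0$ we have $\K^j=dz_1\wedge\Omega^{j-1}$. By the Poincar\'e lemma with the parameter $z_1$, the complex $\K^\bullet|_C$ is exact except in degree one. Its cohomology sheaf $\mathcal N$ in that degree consists of the forms $h(z_1)\,dz_1$. Hence
\[
\HH^n(W,\K^\bullet)=H^{n-1}(W,\mathcal N)\qquad\text{for every open set }W\subset C.
\]

In the chart, $\mathcal N$ is the sheaf-theoretic inverse image $z_1^{-1}\Omega^1_\C$. It is therefore locally constant on each leaf, and so on each segment $\{x\}\times(-\varepsilon,\varepsilon)$. For a sheaf with this property, and for any open interval $I\subset(-\varepsilon,\varepsilon)$ and any $t\in I$, restriction from $M\times I$ to $M\times\{t\}$ is an isomorphism in cohomology (\cite[\S~2.7]{KS}). Taking $t=-\varepsilon/2$, we see that $\HH^n(C,\K^\bullet)\to\HH^n(C^-,\K^\bullet)$ is an isomorphism. The lemma follows from the Mayer--Vietoris sequence
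\[
\HH^n(D_1,\K^\bullet)\to\HH^n(D,\K^\bullet)\oplus\HH^n(C,\K^\bullet)\to\HH^n(C^-,\K^\bullet).\qedhere
\]
\end{proof}

\begin{Proposition}\label{Proposition:finite}
The space $\HH^n(D,\K^\bullet)$ is finite dimensional.
\end{Proposition}

\begin{proof}
We use the theorem of L.~Schwartz (\cite[Appendix B]{GR}): if $\varphi$ is a continuous linear surjection of Fr\'echet spaces and $\psi$ is a compact linear map between the same spaces, then the image of $\varphi-\psi$ is closed and has finite codimension.

For a countable family $\mathcal U$ of open subsets of $D_1$, let
\[
A^m(\mathcal U)=\bigoplus_{i+j=m}\check C^i(\mathcal U,\K^j)
\]
be the total \v Cech complex. Denote its differential by $\delta$ and its cocycles by $Z^m(\mathcal U)$. Each $\K^j(W)$ is a closed subspace of $\Omega^j(W)$ for the topology of compact convergence. So $A^m(\mathcal U)$ and $Z^m(\mathcal U)$ are Fr\'echet spaces, and $\delta$ is continuous. If the members of $\mathcal U$ are Stein, then so are their finite intersections. As the $\K^j$ are coherent, Theorem B then shows that $A^\bullet(\mathcal U)$ computes the hypercohomology of $\K^\bullet$ on the union of $\mathcal U$.

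We choose three families:
\begin{itemize}
\item a countable Stein cover $\mathcal U=\{U_i\}$ of $D_1$;
\item a finite family $\mathcal V$ of open sets $V_i\Subset U_i$ which covers $\overline D$;
\item a countable Stein cover $\mathcal W$ of $D$, each member of which lies in some $V_i\cap D$.
\end{itemize}
By Montel's theorem the restriction $A^n(\mathcal U)\to A^n(\mathcal V)$ is compact. Composing it with a refinement map $A^n(\mathcal V)\to A^n(\mathcal W)$, we get a compact map $r\colon Z^n(\mathcal U)\to Z^n(\mathcal W)$ which induces the restriction in hypercohomology. By Lemma~\ref{Lemma:collar} the map
\[
\varphi\colon Z^n(\mathcal U)\oplus A^{n-1}(\mathcal W)\to Z^n(\mathcal W),\qquad\varphi(\xi,\eta)=r(\xi)+\delta\eta,
\]
is surjective. Apply Schwartz's theorem with $\psi(\xi,\eta)=r(\xi)$. It shows that $\delta A^{n-1}(\mathcal W)$ has finite codimension in $Z^n(\mathcal W)$.
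\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:finite}]
Since $\K^n=\Omega^n_X$ is the last term of $\K^\bullet$, every $\alpha\in\Omega^n(X)$ defines a class in $\HH^n(D,\K^\bullet)$. Since $B$ is Stein,
\[
\HH^n(B,\K^\bullet)=\Omega^n(B)/d\,\K^{n-1}(B).
\]
The subspace in the statement is thus the kernel of the composition
\[
\Omega^n(X)\to\HH^n(D,\K^\bullet)\to\HH^n(B,\K^\bullet).
\]
The middle space is finite dimensional by Proposition~\ref{Proposition:finite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Ahern and W.~Rudin, \emph{Totally real embeddings of $S^3$ in $\C^3$}, Proc. Amer. Math. Soc. 94 (1985).

\bibitem{Br} E.~Brieskorn, \emph{Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970).

\bibitem{CS} D.~Cerveau and B.~Sc\'ardua, \emph{Integrable deformations of local analytic fibrations with singularities}, arXiv preprint (2016).

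\bibitem{Ch} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{DK} T.~Duchamp and M.~Kalka, \emph{Deformation theory for holomorphic foliations}, J. Differential Geom. 14 (1979).

\bibitem{GM} X.~G\'omez-Mont, \emph{Transversal holomorphic structures}, J. Differential Geom. 15 (1980).

\bibitem{GR} R.~Gunning and H.~Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ito} T.~Ito, \emph{A Poincar\'e--Bendixson type theorem for holomorphic vector fields}, RIMS K\^oky\^uroku 878 (1994).

\bibitem{IS1} T.~Ito and B.~Sc\'ardua, \emph{On holomorphic foliations transverse to spheres}, Mosc. Math. J. 5 (2005).

\bibitem{IS2} T.~Ito and B.~Sc\'ardua, \emph{A Poincar\'e--Hopf type theorem for holomorphic one-forms}, Topology 44 (2005).

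\bibitem{IS3} T.~Ito and B.~Sc\'ardua, \emph{A non-existence theorem for Morse type holomorphic foliations of codimension one transverse to spheres}, Internat. J. Math. 21 (2010).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{LS} B.~Lim\'on and J.~Seade, \emph{Morse theory and the topology of holomorphic foliations near an isolated singularity}, arXiv:1105.3752.

\bibitem{Mal} B.~Malgrange, \emph{Frobenius avec singularit\'es, I. Codimension un}, Publ. Math. IH\'ES 46 (1976).

\bibitem{Mil} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{SS} P.~Schapira and J.-P.~Schneiders, \emph{Index Theorem for Elliptic Pairs}, Ast\'erisque 224 (1994).

\end{thebibliography}

\end{document}
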